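\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{ex}[thm]{Example}

\newcommand{\bd}{\partial}
\newcommand{\C}{\mathcal C}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bff}{\mathbf f}

\title{A short proof of the existence of taut Seifert laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Oertel proved that a lamination link in a compact oriented 3-manifold has a taut Seifert lamination as soon as it has any Seifert lamination. He also proved that the maximal Euler characteristic is a concave, piecewise linear function of the weights on a peripheral train track. We give a short proof of these results. It rests on the observation that, in a Seifert surface of maximal Euler characteristic and least area, the area of a connected subsurface is determined by its framed boundary. Because of this we need collapse only those product regions which reach the boundary of the manifold, and the resulting branched surfaces inherit their orientations from the train track.
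\end{abstract}

\section{Introduction.}

Why should a best Seifert lamination exist? The Euler characteristics of the Seifert surfaces of a classical link are integers and are bounded above, so one of them is largest. For the lamination links of Ulrich Oertel \cite{Links} they are real numbers, coming from infinitely many branched surfaces, and some finiteness theorem is required. In this paper we prove one by a short exchange argument, and we deduce from it the main theorems of \cite{Links}. An example shows the kind of object involved.

\begin{ex}
Let $\rho$ be the oriented train track in the torus obtained by merging a meridian and a longitude along an arc, with weights $x$, $y$, $x+y$. The branched surface $\rho\times[0,1]$ in $T^2\times[0,1]$ inherits these weights. For integers $x,y$ they describe a union of annuli. When $x/y$ is irrational they describe a lamination by infinite strips, spanning a link with no closed leaves. The Euler characteristic is $0$ in both cases. Adding a small sphere of weight $t$ would raise it to $2t$, so spheres must be excluded before we maximize.
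\end{ex}

We use the terminology of \cite{Links}. Throughout, $M$ is a compact oriented 3-manifold, which may be reducible and may have compressible boundary.

\begin{defns}
For a train track or branched surface $B$, let $\C(B)$ be the cone of non-negative weight vectors satisfying the branch equations. A vector $\bv\in\C(B)$ determines a \emph{prelamination} $V_\bv(B)$, also written $B(\bv)$. This is a neighborhood fibered by intervals whose lengths are the weights, with a horizontal foliation which is singular at the cusps. The leaves of this foliation away from the cusps, completed by the cusps at their ends, are the \emph{preleaves}.

A \emph{splitting} of a 1-dimensional prelamination $V_\bw(\tau)$ is made by slitting it along finitely many disjoint compact arcs and circles in preleaves, which meet its boundary only at cusps. Two prelaminations are \emph{equivalent} if they have isotopic splittings. A \emph{lamination link} is an equivalence class of prelaminations $V_\bw(\tau)\subset M$, where both the track $\tau$ and the surface $V(\tau)$ are oriented.

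A \emph{Seifert lamination} for the link is a prelamination $B(\bv)$, with $B\subset M$ an oriented branched surface, whose oriented boundary represents the link. If there is one, the link \emph{bounds}. The Euler characteristic $\chi(B(\bv))$ is the linear function on $\C(B)$ which takes the usual value at integer vectors. We call $B$ \emph{aspherical} if it carries no sphere. The invariant $X$ of the link is the supremum of $\chi(B(\bv))$ over its Seifert laminations with $B$ aspherical, and those attaining the supremum are \emph{maximal-$\chi$}.

When $\tau\subset\bd M$ the link $\tau(\bw)$ is \emph{peripheral}. In that case, as in \cite[Section 3]{Links}, branched surfaces are properly embedded and isotopies of the link take place in $\bd M$. We write $\CB(\tau)$ for the set of $\bw\in\C(\tau)$ such that $\tau(\bw)$ bounds, and $X(\bw)$ for $X(\tau(\bw))$.
\end{defns}

\begin{defn}\label{Select}
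Let $\tau\subset\bd M$ be an oriented train track. A properly embedded oriented branched surface $B$, with fibered neighborhood $N(B)$, is \emph{$\tau$-select} if:
\begin{enumerate}[(i)]
\setlength{\itemsep}{0pt}
\item $\bd B$ is a subtrack of $\tau$;
\item $B$ is aspherical;
\item $B$ fully carries, with matching orientation, a surface which has the largest Euler characteristic among oriented surfaces with the same boundary and no closed components;
\item $B$ has no disk of contact;
\item $\bd_hN(B)$ is incompressible in the closure of $M\setminus N(B)$;
\item $B$ contains no Reeb branched surface.
\end{enumerate}
About (vi) we need only know that a Reeb branched surface carries a torus. A \emph{$\tau$-taut} branched surface is one which is contained in a $\tau$-select branched surface and fully carries a maximal-$\chi$ Seifert lamination. The Seifert laminations it carries are \emph{taut}.
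\end{defn}

The first theorem contains Theorems 1.6, 1.8 and 1.9 of \cite{Links}.

\begin{thm}\label{Main}
Let $\tau\subset\bd M$ be an oriented train track.
\begin{enumerate}[(a)]
\item The set $\CB(\tau)$ is a rational polyhedral cone, on which $X$ is the minimum of finitely many rational linear functions. Thus $X$ is finite, continuous, concave, piecewise linear, and linear on rays.
\item There are finitely many $\tau$-select branched surfaces $B_i$ such that every $\tau(\bw)$ with $\bw\in\CB(\tau)$ is the boundary of some $B_i(\bv)$ with all entries of $\bv$ positive.
\item For every non-zero $\bv\in\C(B_i)$, the lamination $B_i(\bv)$ has non-empty boundary, is maximal-$\chi$, and has $\pi_1$-injective leaves. In particular the $B_i$ are $\tau$-taut.
\end{enumerate}
\end{thm}

This is slightly more than is proved in \cite{Links}, where the remark following Theorem 3.20 suggests that the taut branched surfaces could themselves be made $\tau$-select.

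Now let $S=V(\tau)$ lie in the interior of $M$. The orientation of $S$ determines the side on which Seifert laminations leave it. Let $\hat M$ be obtained from $M$ by removing a thin product neighborhood on the other side, so that $S\subset\bd\hat M$. The prelamination $V_\bw(\tau)$ is \emph{irreducible} if all its weights are positive and no preleaf runs through the interior of $S$ from a cusp to a cusp. Every link has an irreducible representative, obtained by slitting along the finitely many preleaves of this kind.

\begin{thm}\label{Interior}
An irreducible $V_\bw(\tau)$ in the interior of $M$ bounds in $M$ if and only if it bounds as a peripheral link in $\hat M$, and the two values of $X$ agree. Consequently, if it bounds, it has a maximal-$\chi$ Seifert lamination which is taut in $\hat M$ and whose leaves are $\pi_1$-injective in $\hat M$. For fixed $V(\tau)$, the function $X$ is continuous on the set of $\bw$ for which $V_\bw(\tau)$ is irreducible and bounds.
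\end{thm}

This contains Theorems 1.13 and 1.15 of \cite{Links}, and shows that their hypotheses excluding complementary digons and annuli can be dropped.

Like Oertel, we start from normal Seifert surfaces $F$ of maximal Euler characteristic and least area. His proof follows \cite{FO} and \cite{Homology}. It collapses all the product regions between parallel normal disks, splits along disks of contact, and then argues separately that the result is orientable and has no Reeb branched surface. We collapse only the components of the product region that meet $\bd M$. Orientability is then immediate, and one innermost disk argument excludes both spheres and disks of contact. The new step is Proposition \ref{Finite}, which shows that this construction still yields only finitely many branched surfaces. It extends to arbitrary connected subsurfaces the idea of Floyd and Oertel \cite{FO} that disks of contact in a least area surface have least area.

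After that, one linear program replaces the limiting arguments of \cite{Links}. It also shows that the $B_i$ carry no closed surface. This disposes of Reeb branched surfaces, and it allows a direct proof of $\pi_1$-injectivity, for which \cite{Links} appeals to a modified form of a theorem in \cite{Measured}. We need neither the prime decomposition of $M$ nor, for Theorem \ref{Interior}, the uniqueness of scalloped surfaces and the analysis of 1-parameter families of links.

Several other ideas are borrowed. Oriented cut-and-paste is used as in Thurston's paper \cite{Thurston}. That optimality passes from a surface to its summands is a principle found in \cite{Homology}, in Tollefson and Wang \cite{TW}, and in \cite[Lemma 3.17]{Links}. Linear programming is applied to related problems by Cooper and Tillmann \cite{CT} and by Calegari \cite{Calegari}. The study of leaves through approximating surfaces goes back to Morgan and Shalen \cite{MS} and to \cite{Measured}, and inequality \eqref{Iso} below is a combinatorial form of Plante's averaging argument \cite{Plante}. No result of \cite{Links} is assumed.

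\section{Preliminaries.}

Train tracks have trivalent switches. The neighborhood $N(B)$ is fibered by intervals, with horizontal boundary $\bd_hN(B)$ and vertical boundary $\bd_vN(B)$. A surface is \emph{carried} by $B$ if it is embedded in $N(B)$ transverse to the fibers, and \emph{fully carried} if it also meets every fiber. A \emph{disk of contact} is a disk in $N(B)$, transverse to the fibers, with boundary in the interior of $\bd_vN(B)$.

An oriented curve carried by $\tau$ is always understood to follow the orientation of $\tau$. If the boundary of a surface $F$ is carried by $\tau$, then $[\bd F]\in\C(\tau)$ denotes its weight vector. If $\bd B$ is a subtrack of $\tau$ and $\bv\in\C(B)$, then $\bd\bv\in\C(\tau)$ denotes the restriction of $\bv$, extended by zeros. Empty surfaces and branched surfaces are allowed.

We use the loop theorem in the following form \cite[Chapter 6]{Hempel}. Let $F\subset M$ be a properly embedded two-sided surface. If, for every embedded disk $D$ with $D\cap F=\bd D$, the curve $\bd D$ bounds a disk in $F$, then each component of $F$ is $\pi_1$-injective. We also use a fact from linear algebra:

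\begin{enumerate}
\item[(R)] Given finitely many rational linear forms and a point $x$, there is a rational point at which each form has the same sign ($+$, $-$ or $0$) as at $x$.
\end{enumerate}
Indeed, rational points are dense in the common kernel of the forms that vanish at $x$.

We regard a splitting of $V_\bw(\tau)$ as a subsurface of $V(\tau)$ whose fibers lie in fibers of $V(\tau)$. The next lemma reduces upper bounds on $X$ to statements about surfaces. It applies to peripheral and interior links alike.

\begin{lemma}\label{Decompose}
Let $B(\bv)$ be a Seifert lamination for $V_\bw(\tau)$. There are a splitting $S'\subset V(\tau)$, finitely many numbers $s_i\ge0$, and compact oriented embedded surfaces $H_i$ without closed components, with the following properties. Each $H_i$ meets $S'$ exactly in $\bd H_i$ and leaves it on the side prescribed by the orientation, $\bd H_i$ is carried by $\tau$, and $\bw=\sum s_i[\bd H_i]$. If $B$ is aspherical, then $\chi(B(\bv))\le\sum s_i\chi(H_i)$.
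\end{lemma}

\begin{proof}
Some splitting of $\bd B(\bv)$ is isotopic to a splitting $S'$ of $V_\bw(\tau)$. Extend its slits a short way into a collar of the boundary of $B(\bv)$, and apply the isotopy. Surfaces carried by the new branched surface are carried by the old one, so this preserves $\chi$ and asphericity. We may therefore assume $\bd B(\bv)=S'$. Since $\C(B)$ is a rational cone, $\bv=\sum s_i\bu_i$ with $s_i\ge0$ and $\bu_i\in\C(B)$ integral. Let $H_i$ be the surface with weights $\bu_i$, less its closed components. If $B$ is aspherical, those components have $\chi\le0$.
\end{proof}

\section{Peripheral links.}

Fix an oriented train track $\tau\subset\bd M$. Triangulate $M$ so that $\tau$ is a subgraph of the dual graph of the triangulation of $\bd M$. (Triangulate a ribbon around $\tau$ with all vertices on its boundary, and extend.) Curves carried by $\tau$ are then normal, and all their crossings with a given edge have the same sign.

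\begin{defns}
A surface $F$ is \emph{admissible} if it is compact, oriented, properly embedded and in general position with respect to the triangulation, has no closed components, and has boundary carried by $\tau$. Its \emph{area} $a(F)$ is the number of its intersections with edges. Its \emph{complexity} is
\[
c(F)=(-\chi(F),\,a(F))\in\mathbb R^2,
\]
where $\mathbb R^2$ is ordered lexicographically. We use the same notation for subsurfaces and immersed surfaces. An admissible $F$ is \emph{minimal} if it has least complexity among admissible surfaces with the same $[\bd F]$.
\end{defns}

The least value is attained, because $\chi(F)$ is at most the number of components of $\bd F$. Note that discarding a closed component other than a sphere never increases $c$.

\begin{lemma}\label{Resolve}
Suppose $G$ satisfies the conditions for an admissible surface, except that it is only immersed, in general position and without triple points. Then there is an admissible $F$ with $[\bd F]=[\bd G]$ and $c(F)\le c(G)$.
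\end{lemma}

Here the components and the Euler characteristic of $G$ are those of the abstract surface.

\begin{proof}
The double curves are disjoint, and we remove them one at a time. Because $G$ and $M$ are oriented, the preimage of a double curve has two components $\gamma_1,\gamma_2$. Oriented cut-and-paste along it preserves $c$ and $[\bd G]$, and leaves two seams. If no sphere appears, discard any closed components and continue.

Suppose a sphere appears. It contains a seam, so the $\gamma_i$ are circles. It cannot contain both seams, for then its pieces would have formed a closed surface in $G$. So it is the union of two disks $D_1,D_2$, disjoint in $G$, with $\bd D_i=\gamma_i$. In this case make the opposite cut-and-paste instead. This interchanges $D_1$ and $D_2$, which we reorient to match their new surroundings. The double curve disappears, while the topological type, area and boundary of $G$ are unchanged.
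\end{proof}

The next lemma is Haken's normalization \cite{Haken}. We recall the argument to show that it leaves the boundary fixed and does not need $M$ to be irreducible.

\begin{lemma}\label{Normal}
Minimal surfaces are $\pi_1$-injective. Every admissible surface has the same boundary as a minimal surface which is normal.
\end{lemma}

\begin{proof}
Surgery on a minimal surface $F$ along a disk raises $\chi$ by $2$. It must split off a sphere, since otherwise discarding closed components would give a better surface. So the boundary of the disk bounds a disk in $F$, and the loop theorem applies.

Among minimal surfaces with the given boundary, choose $F$ to meet the 2-simplices in the fewest curves. If $F$ met a 2-simplex in a circle, or a tetrahedron in a piece other than a disk, we could perform an innermost disk surgery away from the edges and discard the resulting sphere. This would reduce the number of curves without increasing $c$. So $F$ meets the tetrahedra in disks, each of which meets some edge.

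If one of these disks meets an edge twice, an innermost such pair of points is adjacent on the edge, and the two crossings have opposite signs. The edge therefore does not lie in $\bd M$, and pushing $F$ across it lowers the area by $2$. This is impossible, so all the disks are normal.
\end{proof}

We next recall the branched surface associated to a normal surface \cite{FO}. Thicken the simplices to a handle decomposition, with one ball for each simplex. A normal admissible surface $F$ misses the vertex balls. It meets the other balls in disks of finitely many \emph{types}: one type for an edge, three for a triangle, and seven for a tetrahedron. Take a thin product neighborhood $F\times[-1,1]$, and orient $F^\pm=F\times\{\pm1\}$ like $F$.

A \emph{gap} is a region $D^2\times I$ in one of the balls, outside this product, between consecutive disks of the same type. The gaps fit together to form an $I$-bundle $J$ over a compact surface, called the interstitial bundle in \cite{Links} and the parallelity bundle in \cite{Lackenby}. Its horizontal boundary $\bd_hJ$ lies in $F^+\cup F^-$. The union
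\[
N=(F\times[-1,1])\cup J
\]
is the fibered neighborhood of a branched surface. The surface $\bd_hN$ is the closure of $(F^+\cup F^-)\setminus\bd_hJ$, and $\bd_vN$ is the part of the vertical boundary of $J$ not in $\bd M$. Also $N\cap\bd M$ is a fibered neighborhood of the subtrack of $\tau$ which fully carries $\bd F$.

The neighborhood $N$ consists of one block $D^2\times I$ for each type occurring in $F$, and up to normal isotopy it depends only on the set of these types. So we may assume that $N$ belongs to a fixed finite list.

\begin{defn}
A component of $J$ is \emph{outer} if it meets $\bd M$, and \emph{inner} otherwise. Let $B_F$ be the branched surface whose fibered neighborhood is the union of $F\times[-1,1]$ and the outer components of $J$.
\end{defn}

The branch locus of $B_F$ can be made generic by a small perturbation, which affects nothing below.

\begin{proposition}\label{Finite}
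As $F$ ranges over all normal minimal surfaces, only finitely many branched surfaces $B_F$ occur, up to normal isotopy.
\end{proposition}

\begin{proof}
Fix $N$, and consider the normal minimal surfaces $F$ which give rise to it. Let $W$ be a component of the horizontal boundary of an inner component of $J$. It is a connected oriented subsurface of $F^\epsilon$ for some sign $\epsilon$. It misses $\bd M$ and is not closed, so $\bd W$ is a non-empty union of circles of $\bd_hN\cap\bd_vN$. These circles are finite in number and independent of $F$, and each lies in just one component of $\bd_hJ$. Hence the number of surfaces $W$ for each $F$ is bounded, and there are finitely many possibilities for the oriented curve system $\bd W$.

\medskip
\noindent\emph{Claim: $c(W)$ depends only on the oriented curve system $\bd W$.}
\medskip

Let $W'$ arise in the same way from $F'$, with $\bd W'=\bd W$. Both $W$ and $W'$ are transverse to the fibers of $N$, and both leave each boundary circle on the side away from $\bd_hN$. Slide $W'$ along the fibers until it agrees with $W$ near $\bd W$ and is in general position with respect to $F^\epsilon\setminus W$. Then
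\[
G=(F^\epsilon\setminus W)\cup W'
\]
is an oriented immersed surface with $[\bd G]=[\bd F]$. It has no triple points, since it is made of two embedded pieces. It has no closed components, since we have replaced a connected subsurface by a connected surface with the same boundary. By Lemma \ref{Resolve} and the minimality of $F$,
\[
c(F)\le c(G)=c(F)-c(W)+c(W').
\]
So $c(W)\le c(W')$, and the claim follows by symmetry.

\medskip
It follows that the total area of the surfaces $W$ is bounded independently of $F$. This area is twice the number of inner gaps in edge balls. Every other inner gap adjoins one of these, and each of these adjoins at most one gap in each neighboring ball. So the number of inner gaps is bounded. Removing them from $N$ divides each block into a bounded number of layers. There are only finitely many ways in which these layers can be joined to form $N(B_F)$.
\end{proof}

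\begin{lemma}\label{Properties}
If $F$ is normal and minimal, then $B_F$ has an orientation agreeing with that of $F$, and it satisfies (i)--(v) of Definition \ref{Select}.
\end{lemma}

\begin{proof}
The transverse orientation of $F$ extends across a fiber of $J$ exactly when that fiber joins $F^+$ to $F^-$. This holds for all fibers of a component of $J$ or for none. It holds for the fibers in $\bd M$, because $\tau$ is oriented. So it holds throughout the outer components, and $B_F$ is oriented. Conditions (i) and (iii) are now clear.

For (v), suppose a simple closed curve in the interior of $\bd_hN(B_F)$ bounds a disk in $M$. By Lemma \ref{Normal} it bounds a disk $D$ in $F^+$ or $F^-$. If $D$ met the horizontal boundary of an outer component, it would contain a whole component of that horizontal boundary, and so would meet $\bd M$. This is absurd, so $D\subset\bd_hN(B_F)$.

For (ii) and (iv), suppose there is a carried sphere or a disk of contact. Among all of these choose $E$, transverse to $F=F\times\{0\}$, with the fewest curves of intersection. Each such curve is null-homotopic, so it bounds a disk in $F$. If there are any, let $D\subset F$ be an innermost such disk. Of the two pieces into which $\bd D$ cuts $E$, one leaves the vertical annulus through $\bd D$ on the side opposite to $D$. Its union with $D$, smoothed and pushed slightly off $D$, is a carried sphere or disk of contact with fewer curves of intersection. Hence $E\cap F=\emptyset$.

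Prolong the fibers of an outer component until they reach $F$. The surface $E$ is compact and transverse to these fibers, misses their ends, and has boundary only in $\bd_vN(B_F)$. So the fibers which meet $E$ form an open and closed subset of the base. The fibers in $\bd M$ miss $E$, so this subset is empty. Thus $E$ misses every outer component. It is therefore a closed surface in $F\times[-1,1]$ transverse to the fibers, and it covers a closed component of $F$. But $F$ has none.
\end{proof}

The last lemma of this section passes from surfaces to non-compact leaves.

\begin{lemma}\label{Leaves}
Let $B$ be a properly embedded oriented branched surface. Suppose that every surface carried by $B$ is $\pi_1$-injective, and that no non-zero vector in $\C(B)$ vanishes on $\bd B$. Then every leaf of every $B(\bv)$ is $\pi_1$-injective.
\end{lemma}

\begin{proof}
Triangulate $B$ with the branch locus as a subcomplex, and orient the triangles like $B$. A real 2-cycle with non-negative coefficients is an element of $\C(B)$ vanishing on $\bd B$, and so is zero. By compactness of the unit simplex there is an integer $k$ such that, in the $\ell^1$ norms,
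\begin{equation}\label{Iso}
\|d\|\le k\,\|\bd d\|\qquad\text{for every 2-chain } d\ge0.
\end{equation}

The leaves have the following description. Using the orientation, identify the fibers of $V_\bv(B)$ over an open simplex $\sigma$ with an interval $[0,v_\sigma]$. These map to the fibers over a face $\rho$ of $\sigma$ by a translation $h\mapsto h+t_{\sigma\rho}$. Both $v_\sigma$ and $t_{\sigma\rho}$ are integer linear forms in $\bv$. Form the complex with simplices $(\sigma,h)$, $0\le h<v_\sigma$, in which $(\rho,h+t_{\sigma\rho})$ is a face of $(\sigma,h)$. Its components are the leaves which take the upper route at each cusp. The leaves taking the lower route are given by $0<h\le v_\sigma$ and are treated symmetrically. If $\bv$ and $h$ are rational, clearing denominators shows that the leaf through $(\sigma,h)$ is a compact surface carried by $B$.

Let $\gamma$ be an edge loop of length $n$ in a leaf $\ell$, based at a vertex $(p,h)$ and null-homotopic in $M$. Put $r=n+3kn$, and let $\ell_r$ be the subcomplex of $\ell$ spanned by the vertices within $r$ edges of the base point. Each simplex of $\ell_r$ has the form $(\sigma,h+\lambda(\bv))$, with $\lambda$ in a finite set of integer linear forms depending only on $B$ and $r$. Which of these simplices exist, coincide, or are incident is decided by the signs of finitely many integer linear forms in $(\bv,h)$. By (R) there is a rational pair $(\bv',h')$, with $\bv'\in\C(B)$, giving the same signs. The leaf $\ell'$ of $B(\bv')$ through $(p,h')$ then satisfies $\ell'_r\cong\ell_r$, by an isomorphism commuting with the projections to $B$.

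The copy $\gamma'$ of $\gamma$ in $\ell'$ has the same projection to $B$ as $\gamma$. So it is null-homotopic in $M$, and by hypothesis also in the compact surface $\ell'$. Let $U$ be the union of the triangles of $\ell'$ which cannot be reached by entering through $\bd\ell'$ and crossing only edges not in $\gamma'$. The other triangles can be collapsed one after another, leaving $\gamma'\cup U$ with a graph attached. Hence $\gamma'$ is null-homotopic in the connected complex $\gamma'\cup U$.

As a 2-chain, $U$ has boundary supported on $\gamma'$, with coefficients $0$ or $\pm1$. Applying \eqref{Iso} to its projection shows that $U$ has at most $kn$ triangles. So $\gamma'\cup U$ has at most $r$ edges and lies in $\ell'_r$. Therefore $\gamma$ is null-homotopic in $\ell_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
In this proof $F$ always denotes a normal minimal surface. Complexity extends linearly to each cone $\C(B_F)$. Surfaces carried by $B_F$ are normal, so area is positive on non-zero vectors.

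\medskip
\noindent\emph{The linear program.}
For each of the finitely many $B_F$, choose finitely many integer vectors generating $\C(B_F)$. Discard the closed components of the corresponding surfaces; by Lemma \ref{Properties} none is a sphere. Call the resulting non-empty admissible surfaces $G_1,\dots,G_q$, and let $K$ be the cone generated by the vectors $[\bd G_j]$. For $\bw\in K$ define the lexicographic minimum
\[
m(\bw)=\min\Big\{\sum t_j\,c(G_j)\ :\ t_j\ge0,\ \ \sum t_j[\bd G_j]=\bw\Big\}.
\]
The $[\bd G_j]$ are non-negative and non-zero, so the constraints define a compact polytope, and the minimum is attained at a vertex. The function $m$ is subadditive and linear on rays, and $m(0)=0$.

Write $-Y$ for the first coordinate of $m$. The region on and below the graph of $Y$ is the cone generated by $(0,-1)$ and the vectors $([\bd G_j],\chi(G_j))$. Hence $Y$ is the minimum of finitely many rational linear functions on $K$. We will show that $K=\CB(\tau)$ and $Y=X$.

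\medskip
\noindent\emph{The upper bound.}
Expressing a weight vector in terms of the chosen generators gives
\begin{equation}\label{Vectors}
\bd\bv\in K\quad\text{and}\quad c(\bv)\ge m(\bd\bv)\qquad\text{for all }\bv\in\C(B_F).
\end{equation}
In particular this holds for the weight vector of $F$ itself. So by Lemma \ref{Normal},
\begin{equation}\label{Surfaces}
[\bd H]\in K\quad\text{and}\quad c(H)\ge m([\bd H])\qquad\text{for all admissible }H.
\end{equation}
Now apply Lemma \ref{Decompose} to any Seifert lamination $B(\bv)$ for $\tau(\bw)$. We find that $\bw\in K$ and, when $B$ is aspherical, that
\[
\chi(B(\bv))\le\sum s_i\,\chi(H_i)\le\sum s_i\,Y([\bd H_i])\le Y(\bw).
\]
Thus $\CB(\tau)\subset K$ and $X\le Y$.

\medskip
\noindent\emph{The bound is attained.}
Call $F$ \emph{sharp} if $c(F)=m([\bd F])$. Let the $B_i$ be the branched surfaces $B_F$ with $F$ sharp. We claim that
\begin{equation}\label{Equality}
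c(\bv)=m(\bd\bv)\qquad\text{for all }\bv\in\C(B_i).
\end{equation}
The weight vector $\bff$ of the sharp surface $F$ on $B_i=B_F$ has positive entries. So $\bff=\delta\bv+\bu$ for some $\delta>0$ and $\bu\in\C(B_i)$. By \eqref{Vectors},
\[
m(\bd\bff)\le\delta\,m(\bd\bv)+m(\bd\bu)\le\delta\,c(\bv)+c(\bu)=c(\bff)=m(\bd\bff).
\]
Equality holds throughout, which proves \eqref{Equality}.

Let $K_i$ be the set of $\bd\bv$ with $\bv\in\C(B_i)$ strictly positive. It is the relative interior of a rational polyhedral cone. If $\bw\in K$ is rational, then $m(\bw)$ is attained with rational $t_j$, which become integers after scaling $\bw$. Combine $t_j$ copies of each $G_j$, two surfaces at a time, by Lemma \ref{Resolve}. The result is an admissible surface with boundary weights $\bw$ and complexity at most $m(\bw)$. By \eqref{Surfaces}, a normal minimal surface with this boundary is sharp, so $\bw$ lies in some $K_i$. Applying (R) to the forms defining $K$ and the $K_i$, we conclude that every point of $K$ lies in some $K_i$.

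So each $\bw\in K$ equals $\bd\bv$ for a positive vector $\bv$ on some $B_i$. This $B_i$ is oriented and aspherical, and $\chi(B_i(\bv))=Y(\bw)$ by \eqref{Equality}. Hence $K=\CB(\tau)$ and $X=Y$, proving (a).

\medskip
\noindent\emph{The remaining properties.}
By \eqref{Equality}, every $B_i(\bv)$ is maximal-$\chi$. If $\bd\bv=0$, then $c(\bv)=m(0)=0$, so $\bv$ has zero area and $\bv=0$. In particular $B_i$ carries no closed surface, which gives condition (vi). With Lemma \ref{Properties}, this shows that $B_i$ is $\tau$-select and completes (b).

Finally, every surface carried by $B_i$ is admissible. It is minimal by \eqref{Surfaces} and \eqref{Equality}, and so is $\pi_1$-injective by Lemma \ref{Normal}. Lemma \ref{Leaves} now completes (c).
\end{proof}

\section{From peripheral to interior links.}

Let $V_\bw(\tau)$ be irreducible, with underlying surface $S$ in the interior of $M$. A Seifert lamination in $M$ may be bounded by a splitting of $S$ and may pass through the slits. The next lemma shows that nothing is gained in this way.

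\begin{lemma}\label{Clear}
Let $S'\subset S$ and $H=H_i$ be as in Lemma \ref{Decompose}. There is an admissible surface $\hat H$ in $\hat M$ with $[\bd\hat H]=[\bd H]$ and $\chi(\hat H)\ge\chi(H)$.
\end{lemma}

\begin{proof}
By irreducibility, no slit has both ends at cusps. So each component of $S\setminus S'$ is a notch in $\bd S$, a disk in the interior of $S$, or an annulus around a closed preleaf. Make $H$ transverse to $S$, and sweep it out of each notch across $\bd S$. The interior of $H$ now meets $S$ in circles lying in $S\setminus S'$.

Remove the circles which bound disks in $S\setminus S'$ by surgery, innermost first, discarding closed components. Each surgery adds $2$ to $\chi$ and creates at most one closed component, so $\chi$ does not decrease. Every remaining circle is parallel to a closed preleaf.

A component $A$ of $S$ whose interior contains a closed preleaf is an annulus foliated by circles. To see this, note that the transverse measure makes the nearby preleaves closed and parallel. Widen this family on each side until it reaches $\bd S$. If a limiting curve passed through a cusp, it would contain an interior preleaf from a cusp to a cusp. So both limiting curves are components of $\bd S$.

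Thus $H$ meets such an annulus $A$ in parallel essential circles. Near $A$ the picture is the product of a circle with a planar diagram. In the diagram $A$ is a horizontal segment, and $H$ consists of vertical segments, some crossing $A$ and some ending on it from above. Reroute the crossing segments around one end of $A$, keeping them disjoint from each other. They now cross some of the segments which end on $A$.

After doing this for every $A$, we have an immersion of the same abstract surface, without triple points, whose interior misses $S$. We may regard it as properly immersed in $\hat M$, and Lemma \ref{Resolve}, applied in $\hat M$, provides $\hat H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Interior}]
Write $\hat X$ for the function of Theorem \ref{Main} associated to $\tau\subset\bd\hat M$. A Seifert lamination in $\hat M$ is also one in $M$. So if the link bounds in $\hat M$, it bounds in $M$, and $\hat X(\bw)\le X(V_\bw(\tau))$.

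Conversely, let $B(\bv)$ be a Seifert lamination in $M$. Lemmas \ref{Decompose} and \ref{Clear} give $\bw=\sum s_i[\bd\hat H_i]$. The weights which bound in $\hat M$ form a convex cone, so the link bounds in $\hat M$. If $B$ is aspherical, then since $\hat X$ is concave and linear on rays,
\[
\chi(B(\bv))\le\sum s_i\,\chi(\hat H_i)\le\sum s_i\,\hat X([\bd\hat H_i])\le\hat X(\bw).
\]
Hence $X(V_\bw(\tau))=\hat X(\bw)$. The other assertions follow from Theorem \ref{Main} applied to $\hat M$, which depends on $V(\tau)$ but not on $\bw$.
\end{proof}

\end{document}
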